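\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\ra}{\rightarrow}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\SA}{{\mathscr A}}
\newcommand{\SU}{{\mathscr U}}
\newcommand{\bS}{{\mathfrak S}}
\newcommand{\bT}{{\mathfrak T}}
\newcommand{\HP}{{\mathsf H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\trho}{{\tilde\rho}}

\title{Boundary strings and anomalies in 2d quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Kapustin and Xu attached a class in $H^4(G,U(1))$ to a group $G$ acting on a 2d lattice system by finite-depth circuits. The class obstructs on-siteability, and it vanishes exactly when the action lifts to a morphism of 3-groups. We give a short proof that the class is well defined and has these properties, for the same cocycle and for an arbitrary group. We enlarge the group of local unitaries by formal strings running along the boundary of a half-plane. On strings which begin far from the origin the symmetry acts projectively, and the anomaly is the resulting phase. The 4-cocycle condition expresses the associativity of this action, and independence of the choices follows from the cocycle condition.
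\end{abstract}

\tableofcontents

\section{Introduction}

An anomaly is a conflict between symmetry and locality. On a lattice the conflict is concrete: a symmetry can be cut down to a half-space one group element at a time, but the pieces need not obey the group law. For a spin chain, Else and Nayak \cite{EN} measured the failure by a class in $H^3(G,U(1))$. A few lines of algebra show that their class is well defined.

In two dimensions one has to cut twice, first along a line and then at a point of that line. Kapustin and Xu \cite{KX} did this and obtained a class in $H^4(G,U(1))$, represented by a product $\tau$ of six noncommuting unitaries. Their argument is much longer than the 1d one. They build a commutator pairing by two recursions over the layers of a circuit, and they expand all six factors to see that $\tau$ is a scalar. The cocycle condition is imported from Conduch\'e's work on homotopy 3-types \cite{C1}. Independence of the choices rests on two further computations, which are omitted because of their length.

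This paper gives a complete proof which needs none of these computations. We adjoin to the local unitaries one free generator for each pair of group elements, thought of as a string along half of the boundary. The truncated symmetries act on the resulting group $W$. Any element of $W$ can be multiplied by a local unitary so that it begins as far from the origin as we like. Such remote strings notice neither the other half of the boundary nor any given local unitary, so on them the group law holds up to a conjugation and a phase. The phase is $\tau$, and its cocycle condition is checked as for a projective representation.

This argument never uses inverses in $G$. We can therefore apply it to a semigroup containing two copies of $G$, with different choices made on the two copies, and conclude that the choices do not matter. The group $W$ also provides the morphism of 3-groups when the anomaly vanishes.

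The paper is organized as follows. Section 2 fixes notation and recalls the GNVW index. Section 3 gives a direct definition of the commutator pairing. Section 4 states the theorem and proves that the index is well defined and obstructs on-siteability. Section 5 proves the statement about 3-groups.

The theorem and the formula for $\tau$ are due to \cite{KX}, but we use no result of that paper. Our action on $W$ is modeled on the construction by which Eilenberg and MacLane realized 3-cocycles, and the passage from degree four to degree two is an instance of their cup product reduction \cite{EM}. Kawagoe and Shirley \cite{KS} constructed a degree-4 index for finite groups independently, and verified its properties by direct calculation. From them we borrow the evaluation of a triple product in two ways and the use of ancillary shifts. There are also homotopy-theoretic approaches, through an $\infty$-groupoid of QCAs \cite{CGT}, algebraic $K$-theory \cite{JY}, and crossed cubes \cite{KX2}. They reach further than ours and need considerably more machinery.

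\section{QCAs and truncations}

The sites form a locally finite subset of $\RR^2$, and each carries a full matrix algebra. Let $\SA$ be the algebra of local observables and $\SU$ its unitary group. The observables supported in $X\subset\RR^2$ form a subalgebra $\SA(X)$, whose commutant is $\SA(X^c)$. We write $X^r$ for the $r$-neighborhood of $X$.

A QCA of range $s$ is a $*$-automorphism of $\SA$ which maps every $\SA(X)$ into $\SA(X^s)$. Taking commutants shows that its inverse also has range $s$. We write ${}^xy=xyx^{-1}$ in any group, and $\Ad_v(a)=vav^{-1}$. A QCA is \emph{supported} in $X$ if it fixes $\SA(X^c)$ pointwise. It then preserves $\SA(X)$, so QCAs with disjoint supports commute. The QCAs supported in $X^r$ for some $r$ are said to be localized on $X$. They form a normal subgroup $QCA_X$ of the group of all QCAs.

Let $\HP$ be the lower half-plane, and let $L$ and $R$ be the left and right halves of $\partial\HP$. The set $L^r\cap R^r$ contains finitely many sites, and automorphisms of a matrix algebra are inner. Hence
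\begin{equation}\label{eq:inner}
QCA_L\cap QCA_R=\Ad\SU.
\end{equation}
The product $K=QCA_L\,QCA_R$ is again a normal subgroup.

An element of $QCA_{\partial\HP}$ is a 1d QCA on a strip. We use the following facts about its GNVW index \cite{GNVW}. The index is a homomorphism $\ind:QCA_{\partial\HP}\ra\QQ_+$ and is multiplicative under tensor products. It takes the value $p$ on the shift of a chain of $p$-dimensional qudits, and its image is generated by a set of primes. Its kernel is the group generated by circuits localized on $\partial\HP$, and this group equals $K$.

Now let $\rho_0$ be an action of a group $G$ by finite-depth circuits. A \emph{truncation} is a map $\trho:G\ra QCA_\HP$ such that each $\trho_g^{-1}\rho_0(g)$ is localized on the complement of $\HP$. Discarding the gates outside $\HP$ gives a truncation, and any two differ by a map $\gamma:G\ra QCA_{\partial\HP}$. For every truncation,
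$$
\mu_{g,h}=\trho_g\trho_h\trho_{gh}^{-1}\in QCA_{\partial\HP}.
$$
As in \cite{KX}, the action is called \emph{on-siteable} if for every half-plane some truncation is a homomorphism.

Conjugating an element of $QCA_{\partial\HP}$ by a circuit has the same effect as conjugating it by the part of the circuit in a wide strip. So conjugation by $\trho_g$ preserves $\ind$. It follows that replacing $\trho$ with $\gamma\trho$ multiplies $\ind\mu$ by the coboundary of $\ind\gamma$.

Call $\trho$ \emph{admissible} if $\ind\mu=1$, that is, if $\trho$ is a homomorphism modulo $K$. The image of $\ind$ is a direct summand of $\QQ_+$, so an admissible truncation exists if and only if the class of $\ind\mu$ in $H^2(G,\QQ_+)$ vanishes. This is the hypothesis of \cite{KX}, and we assume it from now on. If $\trho$ and $\gamma\trho$ are both admissible, then $\ind\gamma:G\ra\QQ_+$ is a homomorphism.

\section{The commutator pairing}

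Call $\beta\in QCA_R$ \emph{$r$-remote} if it fixes $\SA(L^r)$ pointwise. We say that a statement holds for remote $\beta$ if, for some $r$, it holds for all $r$-remote $\beta$. Here $r$ may depend on the other variables in the statement. Thus a remote $\beta$ commutes with a given $\alpha\in QCA_L$ and fixes a given local observable. Conjugation by a QCA of range $s$ takes $(r+s)$-remote elements to $r$-remote ones.

For every $r$, every $\beta\in QCA_R$ can be written as
\begin{equation}\label{eq:cut}
\beta=\Ad_v\beta',\qquad v\in\SU,\quad \beta'\ \text{$r$-remote}.
\end{equation}
Indeed, let $\beta$ be supported in $X=R^s$. The set $B=X\cap L^r$ is bounded, so $\beta$ maps $\SA(B)$ into $\SA(B')$ for some bounded $B'$ with $B\subset B'\subset X$. Any two unital $*$-embeddings of one matrix algebra into another are unitarily conjugate. Hence $\beta$ agrees on $\SA(B)$ with $\Ad_v$ for some unitary $v\in\SA(B')$. Both also fix $\SA(X^c)$, so they agree on $\SA(L^r)$.

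Given $\alpha\in QCA_L$ supported in $L^r$, use (\ref{eq:cut}) to define
$$
\eta(\alpha,\beta)=\alpha(v)v^{-1}\in\SU.
$$
If $v_1$ is another choice, then $v^{-1}v_1$ commutes with $\SA(L^r)$ and is therefore fixed by $\alpha$. So $\eta$ does not depend on $v$, and hence not on $r$. It equals $1$ for remote $\beta$, and it satisfies
\begin{gather}
\Ad_{\eta(\alpha,\beta)}=\alpha\beta\alpha^{-1}\beta^{-1},\qquad
\eta({}^\gamma\alpha,{}^\gamma\beta)=\gamma(\eta(\alpha,\beta)),\label{eq:eta1}\\
\eta(\alpha,\Ad_a)=\alpha(a)a^{-1},\qquad \eta(\Ad_a,\beta)=a\,\beta(a^{-1}),\label{eq:eta2}\\
\eta(\alpha\alpha_1,\beta)=\alpha(\eta(\alpha_1,\beta))\,\eta(\alpha,\beta),\label{eq:eta3}\\
\eta(\alpha,\beta\beta_1)=\eta(\alpha,\beta)\,\beta(\eta(\alpha,\beta_1))\label{eq:eta4}
\end{gather}
for all $a\in\SU$ and all QCAs $\gamma$. The identities (\ref{eq:eta1})--(\ref{eq:eta3}) are read off from (\ref{eq:cut}) with $r$ large. For (\ref{eq:eta4}), write $\beta\beta_1=\Ad_{v\beta'(v_1)}\beta'\beta_1'$. Since $\alpha$ commutes with $\beta'$, both sides equal $\alpha(v)\,\beta'(\alpha(v_1)v_1^{-1})\,v^{-1}$.

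If $\beta$ is a single layer of gates, we may take $v$ to be the product of the gates near the origin. This is the single-layer formula of \cite{KX}, which is extended there to all circuits by the rule (\ref{eq:eta4}). So the two pairings coincide.

\section{The anomaly index in two dimensions}

\subsection{The index}

Let $S$ be a semigroup; the main example is $S=G$. A \emph{frame} on $S$ consists of QCAs $\trho_g$ and elements $\alpha_{g,h}\in QCA_L$, $\beta_{g,h}\in QCA_R$, $u_{g,h,k}\in\SU$, indexed by elements of $S$, such that
\begin{align}
\trho_g\trho_h&=\alpha_{g,h}\,\beta_{g,h}\,\trho_{gh},\label{eq:frame1}\\
\beta_{g,h}\,\beta_{gh,k}&=\Ad_{u_{g,h,k}}\,({}^{\trho_g}\beta_{h,k})\,\beta_{g,hk}.\label{eq:frame2}
\end{align}
Any $\trho$ which is a homomorphism modulo $K$ is part of a frame. To see this, choose any solutions $\alpha,\beta$ of (\ref{eq:frame1}). Associativity gives $\mu_{g,h}\mu_{gh,k}=({}^{\trho_g}\mu_{h,k})\mu_{g,hk}$, and $\beta$ equals $\mu$ modulo $QCA_L$. So $u$ exists by (\ref{eq:inner}).

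To a frame one attaches the expression introduced in \cite{KX}:
\begin{multline}\label{eq:tau}
\tau(g,h,k,l)=u_{g,h,k}\cdot({}^{\trho_g}\beta_{h,k})(u_{g,hk,l})\cdot\trho_g(u_{h,k,l})\\
\cdot({}^{\trho_g\trho_h}\beta_{k,l})(u_{g,h,kl}^{-1})\cdot
\eta\big(\alpha_{g,h},{}^{\beta_{g,h}\trho_{gh}}\beta_{k,l}\big)\cdot\beta_{g,h}(u_{gh,k,l}^{-1}).
\end{multline}

\begin{theorem}
Let a group $G$ act by finite-depth circuits, let $\trho$ be an admissible truncation, and complete $\trho$ to a frame.
\begin{enumerate}
\item[(a)] $\tau$ is a $U(1)$-valued 4-cocycle on $G$.
\item[(b)] Its class $[\tau]\in H^4(G,U(1))$ depends neither on the admissible truncation nor on $\alpha,\beta,u$.
\item[(c)] If the action is on-siteable, then $[\tau]$ is trivial.
\item[(d)] Let $P$ be a group of QCAs containing $K$ and all $\trho_g$, and let $\bS$ be the associated 3-group of Section \ref{sec:S}. The homomorphism $\rho:G\ra P/K=\pi_1(\bS)$ induced by $\trho$ lifts to a morphism of 3-groups $G\ra\bS$ if and only if $[\tau]$ is trivial.
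\end{enumerate}
\end{theorem}

In \cite{KX}, $P$ is the group generated by circuits localized on $\HP$. Part (c) follows from (b), since a truncation which is a homomorphism can be completed by $\alpha=\beta=1$ and $u=1$. We prove (a) and (b) in this section and (d) in the next.

\subsection{Boundary strings}

We begin with an identity which is valid in any group. Suppose we are given elements $b_{g,h}$, $u_{g,h,k}$ and endomorphisms $\theta_g$ such that
\begin{equation}\label{eq:rel}
b_{g,h}\,b_{gh,k}=u_{g,h,k}\,\theta_g(b_{h,k})\,b_{g,hk}.
\end{equation}
Put $b=b_{g,h}$, $x=\theta_g(b_{h,k})$, $y=\theta_g\theta_h(b_{k,l})$, $z=\theta_{gh}(b_{k,l})$, and
$$
A=u_{g,h,k}\cdot{}^xu_{g,hk,l}\cdot\theta_g(u_{h,k,l})\cdot{}^yu_{g,h,kl}^{-1}.
$$
Apply (\ref{eq:rel}) to a triple product, starting first from the left and then from the right:
\begin{align*}
(b_{g,h}b_{gh,k})b_{ghk,l}&=u_{g,h,k}\cdot{}^xu_{g,hk,l}\cdot\theta_g(b_{h,k}b_{hk,l})\,b_{g,hkl}=A\,y\,b\,b_{gh,kl},\\
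b_{g,h}(b_{gh,k}b_{ghk,l})&=b\,u_{gh,k,l}\,z\,b_{gh,kl}.
\end{align*}
Comparing the results, we get
\begin{equation}\label{eq:pentagon}
A\cdot y\,({}^bz)^{-1}\cdot{}^bu_{gh,k,l}^{-1}=1.
\end{equation}
This has the shape of (\ref{eq:tau}), with $y({}^bz)^{-1}$ in the place of $\eta$.

Now fix a frame on $S$. Let $\Phi$ be the free group on symbols $b_{g,h}$, acting on $\SU$ through the $\beta_{g,h}$. The group of \emph{strings} is
$$
W=\SU\rtimes\Phi.
$$
Define a homomorphism $n:W\ra QCA_R$ by $n(v)=\Ad_v$ and $n(b_{g,h})=\beta_{g,h}$. Then $wvw^{-1}=n(w)(v)$ for all $w\in W$ and $v\in\SU$. In particular, scalars are central in $W$. Call a string $w$ $r$-remote if $n(w)$ is. A given local unitary commutes with remote strings, and by (\ref{eq:cut}),
\begin{equation}\label{eq:generate}
\text{for every $r$, every string is a local unitary times an $r$-remote string.}
\end{equation}

We need two kinds of endomorphisms of $W$. First, for $\alpha\in QCA_L$ let
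$$
\hat\alpha(w)=\eta(\alpha,n(w))\,w.
$$
This is a homomorphism by (\ref{eq:eta4}). It acts as $\alpha$ on $\SU$ by (\ref{eq:eta2}), induces the identity on $W/\SU$, and fixes remote strings.

Second, let $\theta_g$ act as $\trho_g$ on $\SU$, and define it on the free generators so that (\ref{eq:rel}) holds:
\begin{equation}\label{eq:theta}
\theta_g(b_{h,k})=u_{g,h,k}^{-1}\,b_{g,h}\,b_{gh,k}\,b_{g,hk}^{-1}.
\end{equation}
By (\ref{eq:frame2}), the right-hand side acts on $\SU$ as ${}^{\trho_g}\beta_{h,k}$. This is exactly the condition for $\theta_g$ to respect the semidirect product. It also shows that $n(\theta_g w)={}^{\trho_g}n(w)$. So $\theta_g$ preserves remoteness, as does conjugation by any fixed string.

\begin{proposition}\label{prop:cocycle}
For any frame on a semigroup, $\tau$ is a $U(1)$-valued 4-cocycle.
\end{proposition}

\begin{proof}
Compare the endomorphisms $\theta_g\theta_h$ and $w\mapsto\hat\alpha_{g,h}({}^{b_{g,h}}\theta_{gh}w)$. They agree on $W/\SU$, because (\ref{eq:pentagon}) gives $y\equiv{}^bz$ modulo $\SU$. On $\SU$ both act as the QCA $\trho_g\trho_h$, by (\ref{eq:frame1}). So their values at any $w$ differ by an element of $\SU$, and these values act on $\SU$ by the same conjugation. The difference is therefore a scalar:
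\begin{equation}\label{eq:phase}
\hat\alpha_{g,h}\big({}^{b_{g,h}}\theta_{gh}w\big)=\tau_{g,h}(w)\;\theta_g\theta_h w.
\end{equation}
Since scalars are central, $\tau_{g,h}:W\ra U(1)$ is a character. It is trivial on $\SU$.

At $w=b_{k,l}$, equation (\ref{eq:phase}) says that the factor $\eta$ in (\ref{eq:tau}) equals $\tau_{g,h}(b_{k,l})\,y({}^bz)^{-1}$. By (\ref{eq:pentagon}),
$$
\tau(g,h,k,l)=\tau_{g,h}(b_{k,l})\in U(1).
$$

For remote $w$ we may drop $\hat\alpha_{g,h}$ from (\ref{eq:phase}):
\begin{equation}\label{eq:projective}
{}^{b_{g,h}}\theta_{gh}w=\tau_{g,h}(w)\;\theta_g\theta_h w.
\end{equation}
Using this twice in each line, we find for remote $w$
\begin{align*}
{}^{b_{g,h}b_{gh,k}}\theta_{ghk}w&=\tau_{gh,k}(w)\,\tau_{g,h}(\theta_kw)\;\theta_g\theta_h\theta_kw,\\
{}^{\theta_g(b_{h,k})b_{g,hk}}\theta_{ghk}w&=\tau_{g,hk}(w)\,\tau_{h,k}(w)\;\theta_g\theta_h\theta_kw.
\end{align*}
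By (\ref{eq:rel}) the left-hand sides differ by conjugation with $u_{g,h,k}$, which commutes with remote strings. Hence
$$
\tau_{gh,k}(w)\,\tau_{g,h}(\theta_kw)=\tau_{g,hk}(w)\,\tau_{h,k}(w).
$$
Both sides are characters trivial on $\SU$, so by (\ref{eq:generate}) this holds for every $w$. Taking $w=b_{l,m}$ and using (\ref{eq:theta}), we get
$$
\tau(gh,k,l,m)\,\frac{\tau(g,h,k,l)\,\tau(g,h,kl,m)}{\tau(g,h,k,lm)}=\tau(g,hk,l,m)\,\tau(h,k,l,m),
$$
which is the cocycle condition $d\tau=1$.
\end{proof}

This proves (a).

\subsection{Independence of the choices}

\begin{proposition}\label{prop:choices}
If two frames on $G$ have $\trho^0_g\equiv\trho^1_g$ modulo $K$ for all $g$, then their cocycles $\tau^0$ and $\tau^1$ are cohomologous.
\end{proposition}

\begin{proof}
Let $S=G\times\{0,1\}$, where $\{0,1\}$ is a semigroup under multiplication, and write $g_i=(g,i)$. The map $g_i\mapsto\trho^i_g$ is a homomorphism modulo $K$. Complete it to a frame on $S$, using the given frames on the two subsemigroups $G\times\{i\}$. The resulting cocycle $\tau$ restricts to $\tau^0$ and $\tau^1$.

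The element $e=(1,0)$ satisfies $g_0e=g_0=eg_1$, so the usual prism homotopy applies. Explicitly, let
$$
c(g,h,k)=\frac{\tau(e,g_1,h_1,k_1)\,\tau(g_0,h_0,e,k_1)}{\tau(g_0,e,h_1,k_1)\,\tau(g_0,h_0,k_0,e)}.
$$
The alternating product of the equations $d\tau=1$ at the five points
$$
(e,g_1,h_1,k_1,l_1),\quad (g_0,e,h_1,k_1,l_1),\quad\ldots,\quad(g_0,h_0,k_0,l_0,e)
$$
telescopes to $\tau^1=\tau^0\,dc$.
\end{proof}

To finish (b), let $\trho^0$ and $\trho^1=\gamma\trho^0$ be any two admissible truncations. Then $\chi=\ind\gamma$ is a homomorphism $G\ra\QQ_+$. If $\chi$ is trivial, as it must be for finite $G$, Proposition \ref{prop:choices} applies directly.

In general, for each prime $p$ add a chain of $p$-dimensional ancillas at the points $\ZZ\times\{p\}$. Shifts of these chains give a homomorphism $T$ from $\QQ_+$ to ancilla QCAs localized on $\partial\HP$, with $\ind T_q=q$. On the enlarged lattice consider $\trho^0_g\otimes T_{\chi(g)}$ and $\trho^1_g\otimes1$. Complete each to a frame by its original $\alpha,\beta,u$, tensored with the identity. The shifts cancel from (\ref{eq:frame1}), (\ref{eq:frame2}) and (\ref{eq:tau}), so the cocycles are still $\tau^0$ and $\tau^1$. But the two maps now differ by $\gamma_g\otimes T_{\chi(g)}^{-1}$, which has index $1$. Proposition \ref{prop:choices} gives $[\tau^0]=[\tau^1]$.

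\section{Higher symmetries and the anomaly index}

\subsection{Morphisms of 3-groups}

We model 3-groups by 2-crossed modules \cite{C1}. Such a module is a complex of groups
$$
C_2\xrightarrow{\ \delta\ }C_1\xrightarrow{\ \partial\ }C_0
$$
with a compatible action of $C_0$ and a map $\{\cdot,\cdot\}:C_1\times C_1\ra C_2$, the Peiffer lifting. The first of its axioms is
\begin{equation}\label{eq:peiffer}
\delta\{a,a'\}=aa'a^{-1}\,({}^{\partial a}a')^{-1}.
\end{equation}
The other axioms lift to $C_2$ identities which the right-hand side of (\ref{eq:peiffer}) always satisfies. A strict morphism is a map of complexes which preserves the actions and the liftings.

Two standard facts relate this notion to homotopy theory. First, the Moore complex $N$ of a simplicial group yields a 2-crossed module $N_2/\partial N_3\ra N_1\ra N_0$. This functor is an equivalence on the simplicial groups with $N_i=1$ for $i>2$ \cite{C1}. Thus a 2-crossed module $\bS$ has a classifying complex $B\bS$, whose groups $\pi_1,\pi_2,\pi_3$ are the homology groups of $\bS$. Second, maps from a reduced simplicial set $X$ to the classifying complex of a simplicial group correspond to homomorphisms out of the loop group of $X$, whose homotopy groups are $\pi_{i+1}(X)$ \cite{Kan}.

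As in \cite{KX}, a morphism of 3-groups $G\ra\bS$ is a homotopy class of maps $BG\ra B\bS$. Call a 2-crossed module $\bT$ a \emph{resolution} of $G$ if its homology groups are $G,1,1$. Then
\begin{quote}
$\rho:G\ra\pi_1(\bS)$ lifts to a morphism of 3-groups if and only if it is induced by a strict morphism $\bT\ra\bS$ from some resolution of $G$.
\end{quote}
In one direction this holds because $B\bT\simeq BG$. In the other, take for $\bT$ the 2-crossed module of the loop group of $BG$.

In a resolution, $\delta$ identifies $C_2$ with $\ker\partial$, and (\ref{eq:peiffer}) determines the lifting. Conversely, let $C_0$ act on a group $C_1$, and let $\partial:C_1\ra C_0$ be an equivariant homomorphism with cokernel $G$. Setting $C_2=\ker\partial$ and defining the lifting by (\ref{eq:peiffer}) gives a resolution.

\subsection{The 3-group of a 2d lattice system}\label{sec:S}

Let $P$ be a group of QCAs containing $K$. The identities (\ref{eq:eta1})--(\ref{eq:eta4}) say that $\eta$ makes the groups $\SU$, $QCA_L$, $QCA_R$, $P$ into a crossed square. The 3-group $\bS$ of \cite{KX} is the 2-crossed module of this square \cite{C2,AU}:
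$$
\SU\xrightarrow{\ \delta\ }QCA_L\rtimes QCA_R\xrightarrow{\ \partial\ }P,
$$
where $(\alpha,\beta)(\alpha_1,\beta_1)=(\alpha\,{}^\beta\alpha_1,\beta\beta_1)$ and
$$
\delta v=(\Ad_v^{-1},\Ad_v),\qquad\partial(\alpha,\beta)=\alpha\beta,\qquad
\{(\alpha,\beta),(\alpha_1,\beta_1)\}=\eta(\alpha,{}^\beta\beta_1)^{-1}.
$$
By (\ref{eq:inner}) its homotopy groups are $P/K$, $1$ and $U(1)$. We also record that (\ref{eq:eta2}) implies
\begin{equation}\label{eq:action}
v\,\{\delta v^{-1},(\alpha,\beta)\}=\beta(v).
\end{equation}

\subsection{The obstruction to a lift}

We now prove (d). Suppose first that $\phi:\bT\ra\bS$ is a strict morphism from a resolution which induces $\rho$. Lift each $g\in G$ to $\sigma_g\in C_0$, and let $\theta_g$ be the action of $\sigma_g$ on $C_1$. Choose $b_{g,h}\in C_1$ with $\partial b_{g,h}=\sigma_g\sigma_h\sigma_{gh}^{-1}$. Define $u_{g,h,k}$ by (\ref{eq:rel}); it lies in $\ker\partial=C_2$. The images of $\sigma,b,u$ under $\phi$ form a frame on $G$ which induces $\rho$.

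The identity (\ref{eq:pentagon}) holds in $C_2$, and we apply $\phi$ to it. For $v\in C_2$ and $a\in C_1$ we have ${}^av=v\{v^{-1},a\}$. So by (\ref{eq:action}), $\phi$ turns conjugation by $a$ into the action of the $QCA_R$-component of $\phi(a)$. Also $y={}^{\partial b}z$, so the middle factor $y({}^bz)^{-1}$ equals $\{b,z\}^{-1}$, and $\phi$ takes it to the factor $\eta$ in (\ref{eq:tau}). Thus $\phi$ takes (\ref{eq:pentagon}) to the equation $\tau=1$ for this frame. By Proposition \ref{prop:choices}, $[\tau]$ is trivial.

Conversely, suppose that $[\tau]$ is trivial. By Proposition \ref{prop:choices} we may use a normalized frame, in which $\trho,\alpha,\beta,u$ equal $1$ whenever an index equals $1$. Then (\ref{eq:tau}) is a normalized cocycle, so it is the coboundary of a normalized 3-cochain. Dividing $u$ by this cochain makes $\tau=1$, and then every character $\tau_{g,h}$ is trivial.

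Impose the relations $b_{1,h}=b_{g,1}=1$ in $W$, and keep the name $W$ for the quotient. The maps $n,\hat\alpha,\theta_g$ descend to it, and $\theta_1$ is the identity. Let $F$ be the free group on symbols $[g]$ with $g\neq1$, and put $[1]=1$. Define
$$
\partial:W\ra F,\qquad\partial(\SU)=1,\qquad\partial b_{g,h}=[g][h][gh]^{-1}.
$$
By Schreier's theorem, the elements $\partial b_{g,h}$ with $g,h\ne1$ freely generate the kernel of $F\ra G$. Hence $\partial$ has kernel $\SU$ and cokernel $G$.

Equation (\ref{eq:theta}) gives $\partial\theta_gw={}^{[g]}\partial w$. So $\theta_g$ is bijective on $W/\SU$ as well as on $\SU$, and is an automorphism. Therefore $[g]\mapsto\theta_g$ extends to an action $f\mapsto\theta_f$ of $F$, and $\SU\ra W\ra F$ is a resolution of $G$.

Extend $\trho$ to a homomorphism $F\ra P$, and put $\alpha(w)=\trho(\partial w)\,n(w)^{-1}$. This lies in the normal subgroup $QCA_L$ when $w$ is a generator, hence for all $w$. The identity of $\SU$, the homomorphism $w\mapsto(\alpha(w),n(w))$, and $\trho$ form an equivariant map of complexes to $\bS$ which induces $\rho$. It preserves the Peiffer liftings precisely when
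\begin{equation}\label{eq:last}
\theta_{\partial a}w=\widehat{\alpha(a)}\,({}^aw)\qquad\text{for all }a,w\in W.
\end{equation}
Both sides are homomorphisms in $w$, and both act on $\SU$ as $\trho(\partial a)$. By (\ref{eq:generate}) it suffices to treat remote $w$, for which (\ref{eq:last}) reads $\theta_{\partial a}w={}^aw$.

The elements $a$ for which this holds on remote strings form a subgroup, since conjugations preserve remoteness. The subgroup contains $\SU$, because a local unitary commutes with remote strings. It contains $b_{g,h}$, by (\ref{eq:projective}) applied to $\theta_{gh}^{-1}w$. So it is all of $W$. This completes the proof of the theorem.

\section{Discussion}

Equation (\ref{eq:projective}) exhibits the anomaly as a projective phase acquired by a string under the symmetry. It resembles symmetry fractionalization on anyons \cite{BBCW}, with the free group $\Phi$ in the role of the anyon labels. No state or Hamiltonian is involved, and no bound on the ranges of the QCAs is needed uniformly in $g$.

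Part (b) covers truncations which differ by boundary QCAs of nontrivial index. This case arises only for infinite groups and is not treated in the appendix of \cite{KX}. It shows that $[\tau]$ does not depend on how the class in $H^2(G,\QQ_+)$ is trivialized, a choice which is kept as part of the data in \cite{KX2}.

As in \cite{KX}, we have held the half-plane fixed; see \cite{KX2} for independence of the decomposition of the plane. Formula (\ref{eq:tau}) was found in \cite{KX} by specializing Conduch\'e's expression for the Postnikov class. We have neither used nor rederived that identification, since part (d) establishes the obstruction property directly.

\begin{thebibliography}{99}

\bibitem{EN} D. V. Else and C. Nayak, Classifying symmetry-protected topological phases through the anomalous action of the symmetry on the edge, Phys. Rev. B 90 (2014), 235137.

\bibitem{KX} A. Kapustin and S. Xu, Higher symmetries and anomalies in quantum lattice systems, arXiv:2505.04719.

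\bibitem{C1} D. Conduch\'e, Modules crois\'es g\'en\'eralis\'es de longueur 2, J. Pure Appl. Algebra 34 (1984), 155--178.

\bibitem{EM} S. Eilenberg and S. MacLane, Cohomology theory in abstract groups I, II, Ann. of Math. 48 (1947), 51--78 and 326--341.

\bibitem{KS} K. Kawagoe and W. Shirley, Anomaly diagnosis via symmetry restriction in two-dimensional lattice systems, arXiv:2507.07430.

\bibitem{CGT} A. M. Czajka, R. Geiko and R. Thorngren, Anomalies on the lattice, homotopy of quantum cellular automata, and a spectrum of invertible states, arXiv:2512.02105.

\bibitem{JY} M. Ji and B. Yang, $K$-theoretic obstructions to linearizing QCA representations, arXiv:2606.19657.

\bibitem{KX2} A. Kapustin and S. Xu, Anomalies, higher symmetries, and homotopy theory I: crossed precosheaves and a nonabelian \v{C}ech construction, arXiv:2610.19004.

\bibitem{GNVW} D. Gross, V. Nesme, H. Vogts and R. F. Werner, Index theory of one dimensional quantum walks and cellular automata, Commun. Math. Phys. 310 (2012), 419--454.

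\bibitem{Kan} D. M. Kan, On homotopy theory and c.s.s. groups, Ann. of Math. 68 (1958), 38--53.

\bibitem{C2} D. Conduch\'e, Simplicial crossed modules and mapping cones, Georgian Math. J. 10 (2003), 623--636.

\bibitem{AU} Z. Arvasi and E. Ulualan, On algebraic models for homotopy 3-types, J. Homotopy Relat. Struct. 1 (2006), 1--27.

\bibitem{BBCW} M. Barkeshli, P. Bonderson, M. Cheng and Z. Wang, Symmetry fractionalization, defects, and gauging of topological phases, Phys. Rev. B 100 (2019), 115147.

\end{thebibliography}

\end{document}
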